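\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The minimal degree of subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample line bundle on a complex abelian variety of dimension $g$. We prove that a nondegenerate subvariety $V$ of dimension $d$, with $0<d<g$, satisfies $L^d\cdot V\ge \frac{g!}{(g-d)!}\chi(L)^{d/g}$, with equality exactly when $L$ is a multiple of a principal polarization and $V$ has the minimal class. This extends the Matsusaka--Ran inequality from curves to all dimensions.

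We apply the result to a question of Y.~Chen on the smallest Euler characteristic of an extremal generic vanishing sheaf twisted by a principal polarization. The proposed bound $\binom{g}{d}$ holds whenever the support is nondegenerate. It can fail by an exponential factor for reducible supports which are only geometrically nondegenerate.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g$, and let $Z$ be a nonzero effective cycle on $A$ of dimension $d$, where $0<d<g$. Denote by $\rho(Z)$ the rank of the map which restricts $H^0(A,\Omega^d_A)$ to the smooth locus of the support of $Z$. Following Ran \cite{Ran}, we say that $Z$ is \textit{nondegenerate} if this map is injective, i.e.\ if $\rho(Z)=\binom gd$, and \textit{geometrically nondegenerate} if its kernel contains no nonzero decomposable form. Both conditions prevent $Z$ from behaving like an abelian subvariety, and both are standard in the study of the Schottky problem (see \cite{Deb2,PP}).

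This article determines how small the degree of a nondegenerate cycle can be.

We start with curves, where the answer is classical. A curve $C\subseteq A$ is nondegenerate when it generates $A$, and then
\begin{equation}\label{curves}
L\cdot C\ \ge\ g\,\chi(L)^{1/g}
\end{equation}
for every ample line bundle $L$; see \cite{Mat,Ran,Deb1}. If equality holds for a principal polarization and an irreducible curve, then $A$ is the Jacobian of $C$ by the Matsusaka--Ran criterion. One proves (\ref{curves}) by attaching to $C$ and $L$ an endomorphism of $A$ with positive eigenvalues, and comparing its trace with its determinant.

In higher dimensions there is a natural candidate for the minimum. If $\Theta$ is a principal polarization with class $\theta$, the \textit{minimal class} $\theta^{g-d}/(g-d)!$ is integral and has degree $g!/(g-d)!$. It is represented by the locus $W_d$ in a Jacobian. On a very general principally polarized abelian variety, every algebraic class is an integral multiple of a minimal class, so the difficulty lies with special abelian varieties. The case of divisors follows from the inequalities of Hodge type. For arbitrary $d$, Ran \cite{Ran} proved that nondegenerate subvarieties of complementary dimensions have intersection number at least $\binom gd$. This gives $\Theta^d\cdot V\ge\binom gd$, which falls short of the candidate by a factor of $d!$.

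Our main result is the sharp bound, for all dimensions and all polarizations.

\begin{thm}\label{main}
Let $Z$ be a nondegenerate effective cycle of dimension $d$ on $A$.
\begin{itemize}
\item[(i)] For all ample line bundles $L_1,\dots,L_d$ on $A$ we have
\[
L_1\cdots L_d\cdot Z\ \ge\ \frac{g!}{(g-d)!}\,\bigl(\chi(L_1)\cdots\chi(L_d)\bigr)^{1/g}.
\]
\item[(ii)] When $L_1=\dots=L_d=L$, equality holds if and only if $c_1(L)$ is a multiple of the class $\theta$ of a principal polarization and $[Z]=\theta^{g-d}/(g-d)!$.
\end{itemize}
\end{thm}

Let us indicate what is needed beyond the argument for curves. The degree of $Z$ is again the trace of a positive operator, which now acts on $H^0(A,\Omega_A^d)$. For $d=1$ this space and its conjugate fill up $H^1(A,\C)$, and the determinant is controlled by the lattice $H^1(A,\Z)$. For $d\ge2$ they form only part of $H^d(A,\C)$, and this control is lost. We show that the normalized determinant is nevertheless an algebraic integer, and that each of its Galois conjugates is the determinant of a conjugate cycle on a conjugate abelian variety. The degree is unchanged by conjugation, so we may estimate it where the determinant is at least $1$.

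Debarre \cite{Deb2} proved that an effective cycle of minimal class in the Jacobian of a smooth curve is a translate of $W_d$ or of $-W_d$. We obtain a characterization of these loci by their degree alone.

\begin{cor}\label{jac}
In the Jacobian of a smooth curve of genus $g$, the translates of $\pm W_d$ are the only nondegenerate effective $d$-cycles $Z$ with $\Theta^d\cdot Z\le g!/(g-d)!$.
\end{cor}

For principal polarizations there is also a sharp statement with no hypothesis on the cycle.

\begin{thm}\label{rank}
Let $(A,\Theta)$ be principally polarized. Then every effective $d$-cycle $Z$ on $A$ satisfies
\[
\Theta^d\cdot Z\ \ge\ d!\,\rho(Z).
\]
\end{thm}

These results bear on generic vanishing theory. A coherent sheaf $\F$ on $A$ is a \textit{GV sheaf} if, for all $i$, the locus of $\alpha\in\operatorname{Pic}^0(A)$ with $H^i(\F\otimes\alpha)\ne0$ has codimension at least $i$. The Fourier--Mukai transform of its derived dual is then a sheaf $\widehat\F$, up to shift. Y.~Chen \cite{Ch} calls a nonzero GV sheaf \textit{extremal} if
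\[
\dim\Supp\F+\dim\Supp\widehat\F=g,
\]
which is the least possible value. For example, a line bundle on a smooth curve in $A$ is extremal if it has no cohomology, i.e.\ if it has Euler characteristic zero and lies off the theta divisor.

The ``Planck-cell question'' of \cite[\S6.1]{Ch} concerns the inequality $\chi(\F(\Theta))\ge\binom gd$ for extremal sheaves of dimension $d$ on an indecomposable principally polarized abelian variety. Structure sheaves of abelian subvarieties show that some nondegeneracy of the support is necessary. We decide the inequality for each of Ran's two notions. For the first, it holds.

\begin{cor}\label{planck}
Let $\F$ be an extremal sheaf of dimension $d$ with nondegenerate support on a principally polarized abelian variety $(A,\Theta)$. Then
\[
\chi(\F(\Theta))\ \ge\ \binom gd.
\]
Equality holds if and only if the fundamental cycle of $\F$ has the minimal class, and in that case the cycle is reduced.
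\end{cor}

For the second notion it fails, and not only by a constant factor.

\begin{thm}\label{counter}
Let $d$ be even and sufficiently large, and let $g=8d$. There exist an indecomposable principally polarized abelian variety $(A,\Theta)$ of dimension $g$ and an extremal sheaf $\F$ of dimension $d$ on $A$ such that $\Supp\F$ and $\Supp\widehat\F$ are connected and geometrically nondegenerate, and
\[
\chi(\F(\Theta))\ \le\ \Bigl(\frac56\Bigr)^{d}\binom gd.
\]
\end{thm}

The supports in Theorem \ref{counter} are reducible. Geometric nondegeneracy does suffice for principal polarizations when $g\le4$ (Proposition \ref{four}), and Theorem \ref{main} applies to every effective cycle on a simple abelian variety of prime dimension (Corollary \ref{prime}). We do not know whether the bound holds in general for \textit{irreducible} subvarieties which are geometrically nondegenerate but degenerate. Such subvarieties exist, as Schoen's surfaces \cite{Sch} show.

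\bigskip

\textbf{Conventions:} We work over $\C$. The integers $0<d<g$ are fixed, effective cycles are nonzero, and
\[
b=\binom gd,\qquad b'=\binom{g-1}{d-1}=\frac{bd}{g}.
\]
We identify $H^*(A,\C)$ with the algebra of translation-invariant forms on $A$. The letters $I$ and $J$ denote $d$-element subsets of $\{1,\dots,g\}$.

\section{Generalities on Discriminants of Cycles}

\subsection{First Properties}

This subsection is linear algebra. Throughout, $c$ is a real class of type $(g-d,g-d)$ on $A$. It defines a Hermitian form on $H^{d,0}(A)$ by
\begin{equation}\label{herm}
h_c(\alpha,\beta)=i^{d^2}\int_A\alpha\wedge\overline\beta\wedge c.
\end{equation}
Since $H^{d,d}(A)=H^{d,0}(A)\otimes H^{0,d}(A)$ is dual to $H^{g-d,g-d}(A)$, the form $h_c$ determines $c$.

We call a basis $\omega_1,\dots,\omega_g$ of $H^{1,0}(A)$ \textit{normalized} if
\[
\int_A\prod_{j=1}^g i\,\omega_j\wedge\overline\omega_j=1.
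\]
The products $\omega_I$ form a basis of $H^{d,0}(A)$, and $i^{d^2}\omega_I\wedge\overline\omega_I=\prod_{j\in I}i\,\omega_j\wedge\overline\omega_j$.

\begin{defn}
Let $M(c)$ be the matrix $(h_c(\omega_I,\omega_J))$ in a normalized basis. The \textit{discriminant} of $c$ is $\Delta(c)=\det M(c)$.
\end{defn}

Two normalized bases differ by a matrix $P$ with $|\det P|=1$, and $\det\wedge^dP=(\det P)^{b'}$. So $\Delta(c)$ is independent of the basis.

Let $L$ be an ample line bundle with class $\ell$, and put $\lambda=\chi(L)^{1/g}$. Since $\int_A\ell^g=g!\,\chi(L)$, there is a normalized basis in which
\[
\ell=\lambda\sum_j i\,\omega_j\wedge\overline\omega_j.
\]
We call such a basis \textit{adapted} to $L$. Expanding the powers of $\ell$ in it gives
\begin{equation}\label{adapted}
M\Bigl(\frac{\ell^{g-d}}{(g-d)!}\Bigr)=\lambda^{g-d}\cdot\mathrm{Id},\qquad
\ell^d\cdot c=d!\,\lambda^d\tr M(c).
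\end{equation}
In particular, multiplication by $\ell^{g-d}$ is an isomorphism $H^{d,0}(A)\to H^{g,g-d}(A)$. We may therefore define an endomorphism $T=T_{c,L}$ of $H^{d,0}(A)$ by
\begin{equation}\label{defT}
c\wedge\alpha=\frac{\ell^{g-d}}{(g-d)!\,\chi(L)}\wedge T\alpha.
\end{equation}

\begin{lem}\label{eigen}
The operator $T$ is diagonalizable, and its eigenvalues are those of $\lambda^dM(c)$ in an adapted basis. In particular,
\[
\tr T=\frac{\ell^d\cdot c}{d!},\qquad \det T=\chi(L)^{b'}\Delta(c).
\]
\end{lem}

\begin{proof}
Let $\langle\ ,\ \rangle$ be the Hermitian product for which the $\omega_I$ are orthonormal. By (\ref{adapted}) and (\ref{defT}) we have $h_c(\alpha,\beta)=\lambda^{-d}\langle T\alpha,\beta\rangle$. Hence $T$ is self-adjoint and has the stated eigenvalues. The two formulas follow from (\ref{adapted}) and $\lambda^{db}=\chi(L)^{b'}$.
\end{proof}

The discriminant bounds all mixed degrees from below.

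\begin{prop}\label{mixed}
Suppose that $h_c$ is positive definite. If $L_1,\dots,L_d$ are ample line bundles with classes $\ell_1,\dots,\ell_d$, then
\[
\ell_1\cdots\ell_d\cdot c\ \ge\ \frac{g!}{(g-d)!}\,\Delta(c)^{1/b}\prod_{k=1}^d\chi(L_k)^{1/g}.
\]
\end{prop}

\begin{proof}
Fix a normalized basis and write $\ell_k=i\sum_{p,q}(S_k)_{pq}\,\omega_p\wedge\overline\omega_q$. The matrix $S_k$ is positive definite, with determinant $\chi(L_k)$. Let $S=S_1\otimes\dots\otimes S_d$, acting on $(\C^g)^{\otimes d}$. Let $\Pi$ be the orthogonal projection onto the alternating tensors, and let $S'$ be the restriction of $\Pi S$ to this subspace, written in its standard orthonormal basis. Then $S'$ is positive definite, and
\[
\ell_1\cdots\ell_d=d!\sum_{I,J}S'_{IJ}\;i^{d^2}\omega_I\wedge\overline\omega_J.
\]
A product of two positive definite matrices has positive eigenvalues, so the inequality of arithmetic and geometric means gives
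\begin{equation}\label{amgm}
\ell_1\cdots\ell_d\cdot c=d!\,\tr\bigl(S'M(c)^t\bigr)\ \ge\ d!\,b\,\bigl(\det S'\cdot\Delta(c)\bigr)^{1/b}.
\end{equation}

It remains to estimate $\det S'$. For a unit vector $e$, concavity of the logarithm gives $\log\langle Se,e\rangle\ge\langle(\log S)e,e\rangle$. Summing over an orthonormal eigenbasis of $S'$, we get $\log\det S'\ge\tr(\Pi\log S)$. Now $\log S$ is the sum over $k$ of $\log S_k$ acting on the $k$-th factor. If $s_1,\dots,s_g$ are the eigenvalues of $S_k$, the $k$-th term contributes
\[
\sum_I\frac1d\sum_{j\in I}\log s_j=\frac bg\log\chi(L_k)
\]
to this trace. Thus $(\det S')^{1/b}\ge\prod_k\chi(L_k)^{1/g}$, and the result follows from (\ref{amgm}).
\end{proof}

\subsection{The case of integral classes}

The Hodge decomposition is not defined over $\Z$. However, the Hodge filtration has an integral structure over every valuation ring of $\C$, and this is enough for our purpose.

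\begin{prop}\label{integral}
Let $c$ be an integral class of type $(g-d,g-d)$.
\begin{itemize}
\item[(i)] $\Delta(c)$ is an algebraic integer.
\item[(ii)] If $L$ is a principal polarization, the eigenvalues of $T_{c,L}$ are algebraic integers.
\end{itemize}
\end{prop}

\begin{proof}
The ring of algebraic integers is the intersection of all valuation rings of $\C$ \cite[Corollary 5.22]{AM}. Fix such a ring $\mathfrak{o}$, and let $H=H^1(A,\Z)\otimes\mathfrak{o}\subseteq H^1(A,\C)$. The image of $H$ in $H^1(A,\C)/H^{1,0}(A)$ is finitely generated and torsion-free, hence free. So $H$ has a basis
\[
u_1,\dots,u_g,\ w_1,\dots,w_g
\]
in which the $u_j$ form a basis of $H^{1,0}(A)$. Let $v_j$ be the $(0,1)$-component of $w_j$.

Since $H^*(A,\Z)=\wedge^*H^1(A,\Z)$, the number
\[
\varepsilon=\int_Au_1\wedge\dots\wedge u_g\wedge v_1\wedge\dots\wedge v_g=\int_Au_1\wedge\dots\wedge u_g\wedge w_1\wedge\dots\wedge w_g
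\]
is a unit of $\mathfrak{o}$. The class $u_I\wedge c$ has type $(g,g-d)$, so it is annihilated by $H^{1,0}(A)$. Consequently
\begin{equation}\label{entries}
m(c)_{IJ}:=\int_Au_I\wedge v_J\wedge c=\int_Au_I\wedge w_J\wedge c\ \in\ \mathfrak{o}.
\end{equation}

Let $(\omega_j)$ be a normalized basis, and let $P$ and $Q$ be the matrices expressing the $u_j$ in terms of the $\omega_j$ and the $v_j$ in terms of the $\overline\omega_j$. Up to powers of $i$, we have
\[
\varepsilon=\det P\det Q,\qquad \det m(c)=(\det P\det Q)^{b'}\Delta(c).
\]
Hence $\Delta(c)$ is a unit multiple of $\det m(c)$, and lies in $\mathfrak{o}$. This proves (i).

For (ii), let $c_0=\ell^{g-d}/(g-d)!$. This class is integral, and $\Delta(c_0)=1$ by (\ref{adapted}). By what we have just shown, $m(c_0)$ is invertible over $\mathfrak{o}$. Equation (\ref{defT}) says that the matrix of $T_{c,L}$ in the basis $(u_I)$ is the transpose of $m(c)m(c_0)^{-1}$. So the characteristic polynomial of $T_{c,L}$ has coefficients in $\mathfrak{o}$. As $\mathfrak{o}$ is arbitrary, its coefficients, and therefore its roots, are algebraic integers.
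\end{proof}

\subsection{The case of effective cycles}

Let $Z=\sum n_kV_k$ be an effective $d$-cycle. We write $h_Z$, $M(Z)$, $\Delta(Z)$ and $T_{Z,L}$ for the objects attached to its class. By (\ref{herm}),
\[
h_Z(\alpha,\alpha)=\sum_kn_k\;i^{d^2}\!\int_{V_k}\alpha\wedge\overline\alpha.
\]
Each integrand is a nonnegative volume form. Thus $h_Z$ is positive semidefinite, and its kernel consists of the forms which vanish on the smooth locus of every $V_k$. In particular $h_Z$ has rank $\rho(Z)$, and $Z$ is nondegenerate precisely when $\Delta(Z)>0$.

For $\sigma\in\Aut(\C)$, we denote by $A^\sigma$, $L^\sigma$ and $Z^\sigma$ the results of base change along $\sigma$. Base change preserves ampleness, effectivity, Euler characteristics and intersection numbers. The next result rests on the fact that algebraic classes are absolute Hodge classes in the sense of Deligne.

\begin{prop}\label{conj}
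The characteristic polynomial of $T_{Z^\sigma,L^\sigma}$ is obtained by applying $\sigma$ to that of $T_{Z,L}$. In particular, $\rho(Z^\sigma)=\rho(Z)$ and $\Delta(Z^\sigma)=\sigma(\Delta(Z))$.
\end{prop}

\begin{proof}
Base change gives a $\sigma$-linear ring isomorphism $H^*_{\rm dR}(A)\to H^*_{\rm dR}(A^\sigma)$ of algebraic de Rham cohomology, which respects the Hodge filtration and the classes of algebraic cycles \cite[\S\S1--2]{Del}. It therefore carries $F^dH^d_{\rm dR}(A)=H^{d,0}(A)$ onto $H^{d,0}(A^\sigma)$.

The de Rham class of a cycle of codimension $g-d$ differs from its topological class by the factor $(2\pi i)^{g-d}$. This factor occurs on both sides of (\ref{defT}), so $T_{Z,L}$ can equally be defined with de Rham classes. Hence the isomorphism above intertwines $T_{Z,L}$ and $T_{Z^\sigma,L^\sigma}$. The last assertions follow from Lemma \ref{eigen}.
\end{proof}

\section{Minimal Classes and Extremal Sheaves}

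In this section we prove Theorems \ref{main} and \ref{rank} and Corollary \ref{planck}. We will twice use the following observation: a nonzero algebraic integer has norm of absolute value at least $1$, so some $\sigma\in\Aut(\C)$ sends it to a number of absolute value at least $1$.

\subsection{Proof of Theorem \ref{main}}

Since $Z$ is nondegenerate, $\Delta(Z)$ is a nonzero algebraic integer by Proposition \ref{integral}. Choose $\sigma$ with $|\sigma(\Delta(Z))|\ge1$. By Proposition \ref{conj}, the effective cycle $Z^\sigma$ is nondegenerate and has discriminant $\sigma(\Delta(Z))$. This discriminant is positive, so
\begin{equation}\label{big}
\Delta(Z^\sigma)\ge1.
\end{equation}
Proposition \ref{mixed}, applied on $A^\sigma$, now gives the inequality of (i) for $Z^\sigma$ and the $L_k^\sigma$. Both sides are unchanged by conjugation, so (i) is proved.

Suppose next that $L^d\cdot Z=d!\,b\,\lambda^d$, where $\lambda=\chi(L)^{1/g}$. Note that $\lambda^d$ is then rational. In a basis adapted to $L^\sigma$, the positive definite matrix $M(Z^\sigma)$ has trace $b$ by (\ref{adapted}), and determinant at least $1$ by (\ref{big}). All its eigenvalues are therefore equal to $1$. By Lemma \ref{eigen} and Proposition \ref{conj}, the characteristic polynomial of $T_{Z,L}$ is $(x-\lambda^d)^b$, so $M(Z)$ is the identity in a basis adapted to $L$. A class is determined by its Hermitian form, and (\ref{adapted}) yields
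\begin{equation}\label{class}
[Z]=\frac{\ell^{g-d}}{(g-d)!\,\lambda^{g-d}}.
\end{equation}

Choose a basis $x_1,y_1,\dots,x_g,y_g$ of $H^1(A,\Z)$ in which $\ell=\sum\delta_j\,x_j\wedge y_j$, where the $\delta_j$ are positive integers with product $\lambda^g$. The nonzero coefficients of the integral class (\ref{class}) are the numbers
\[
\lambda^{-(g-d)}\prod_{j\in K}\delta_j,\qquad K\subseteq\{1,\dots,g\},\quad|K|=g-d.
\]
They are positive integers whose product is $1$, so each of them is $1$. Since $0<g-d<g$, comparing subsets which differ in one element shows that the $\delta_j$ are all equal, necessarily to $\lambda$. Hence $\theta=\ell/\lambda$ is a principal polarization, and $[Z]=\theta^{g-d}/(g-d)!$.

Conversely, if $\ell=m\theta$ and $Z$ has the minimal class, then both sides of (i) are equal to $m^dg!/(g-d)!$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{rank}}

Let $L=\mathcal{O}_A(\Theta)$ and $\rho=\rho(Z)$. The operator $T_{Z,L}$ has exactly $\rho$ nonzero eigenvalues, and $\rho\ge1$ because its trace is positive. By Proposition \ref{integral}, their product is a nonzero algebraic integer. Choose $\sigma$ sending this product to a number of absolute value at least $1$. By Proposition \ref{conj}, the operator $T_{Z^\sigma,L^\sigma}$ has $\rho$ positive eigenvalues with product at least $1$, and its other eigenvalues are zero. Therefore
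\[
\frac{\Theta^d\cdot Z}{d!}=\tr T_{Z^\sigma,L^\sigma}\ \ge\ \rho.
\]
\hfill\qedsymbol

\begin{rem}\label{projector}
If equality holds, the nonzero eigenvalues of $T_{Z^\sigma,L^\sigma}$ are all $1$, and the same is then true for $T_{Z,L}$. Thus equality in Theorem \ref{rank} means that $T_{Z,L}$ is an orthogonal projection. It occurs for every $\rho$ between $1$ and $b$: take the sum of $\rho$ distinct coordinate subvarieties in a product of elliptic curves.
\end{rem}

\subsection{Proof of Corollary \ref{planck}}

Let $\F$ be an extremal sheaf of dimension $d$, with fundamental cycle $Z$. By \cite[Theorems A and 3.3]{Ch}, the sheaf $\F$ is pure and its Chern character is concentrated in codimension $g-d$. So $\operatorname{ch}(\F)=[Z]$, and Riemann--Roch gives
\begin{equation}\label{chi}
\chi(\F(\Theta))=\frac{\Theta^d\cdot Z}{d!}.
\end{equation}
The inequality and the description of the equality case now follow from Theorem \ref{main}. The reduced cycle underlying $Z$ is also nondegenerate, and has strictly smaller degree unless it equals $Z$. Hence $Z$ is reduced when equality holds. \hfill\qedsymbol

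\section{Geometrically Nondegenerate Cycles}

We close by examining the weaker of the two hypotheses. We first give some situations in which it is sufficient, and then prove Theorem \ref{counter}. If $d=1$ or $d=g-1$, every $d$-form is decomposable and the two hypotheses agree.

\begin{prop}\label{comm}
Suppose that $\operatorname{End}(A)$ is commutative. If $Z$ is a geometrically nondegenerate effective cycle whose class is a polynomial in divisor classes with rational coefficients, then $Z$ is nondegenerate.
\end{prop}

\begin{proof}
Fix a polarization $L$. It identifies rational divisor classes with the elements of $\operatorname{End}(A)\otimes\Q$ which are self-adjoint for its Hermitian form. These commute, so there is an adapted basis in which every divisor class is a linear combination of the forms $i\,\omega_j\wedge\overline\omega_j$. The matrix $M(Z)$ is then diagonal. Its diagonal entries are positive because the $\omega_I$ are decomposable.
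\end{proof}

\begin{cor}\label{prime}
On a simple abelian variety of prime dimension, the conclusions of Theorem \ref{main} hold for every effective $d$-cycle.
\end{cor}

\begin{proof}
Every subvariety of a simple abelian variety is geometrically nondegenerate \cite[\S II]{Ran}. This settles the case $g=2$. If $g$ is an odd prime, the dimension of the division algebra $\operatorname{End}(A)\otimes\Q$ divides the squarefree number $2g$, so this algebra is commutative. By the theorem of Tankeev and Ribet \cite{Tan,Rib}, the ring of Hodge classes of a simple abelian variety of prime dimension is generated by divisor classes. Proposition \ref{comm} applies.
\end{proof}

\begin{prop}\label{four}
Let $(A,\Theta)$ be principally polarized of dimension $g\le4$. Then every geometrically nondegenerate effective $d$-cycle $Z$ satisfies $\Theta^d\cdot Z\ge g!/(g-d)!$.
\end{prop}

\begin{proof}
Only the case $g=4$, $d=2$ is not covered by Theorem \ref{main}. The projectivized kernel of $h_Z$ misses the Pl\"ucker quadric, so $\rho(Z)\ge5$. If the assertion fails, the integer $\Theta^2\cdot Z/2$ is at most $5$, and by Theorem \ref{rank} it equals $\rho(Z)=5$. By Remark \ref{projector}, the operator $T_{Z,\Theta}$ is then the orthogonal projection whose kernel is spanned by a unit vector $\eta$.

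Using the unitary normal form of a skew-symmetric matrix, choose an adapted basis in which
\[
\eta=s\,\omega_1\wedge\omega_2+t\,\omega_3\wedge\omega_4,\qquad s,t\ge0,\quad s^2+t^2=1.
\]
Put $\varphi=t\,\omega_1\wedge\omega_2+s\,\omega_3\wedge\omega_4$. The classes $\theta^2/2-[Z]$ and $\varphi\wedge\overline\varphi$ have the same Hermitian form, namely $(\alpha,\beta)\mapsto\langle\alpha,\eta\rangle\langle\eta,\beta\rangle$. Hence $\varphi\wedge\overline\varphi$ is integral. Its self-intersection is $(2st)^2\le1$, while the lattice $H^4(A,\Z)=\wedge^4H^1(A,\Z)$ is even. So $st=0$ and $\eta$ is decomposable, contrary to our hypothesis.
\end{proof}

We now turn to Theorem \ref{counter}. The sheaf will be supported on a union of abelian subvarieties of small degree. A nondegenerate union needs at least $\binom gd$ components. A geometrically nondegenerate one may have far fewer, since the Grassmannian has dimension only $d(g-d)$. The following lemma, a variant of the argument of Heintz and Schnorr \cite{HS}, makes this quantitative.

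\begin{lem}\label{hitting}
Let $G\subseteq\mathbb{P}^n$ be an irreducible variety of dimension $D$ and degree $\delta$, and let $p>0$. Suppose we are given a probability distribution on a finite set of linear forms such that, at each point of $G$, a random form is nonzero with probability at least $p$. Then there is a collection of at most $(D+1)(p^{-1}\log\delta+1)$ of these forms with no common zero on $G$.
\end{lem}

\begin{proof}
Let $Y$ be a nonempty intersection of $G$ with a linear subspace. By the refined B\'ezout theorem \cite[Example 12.3.1]{Ful}, it has at most $\delta$ irreducible components. Pick a point on each, and draw $m=\lfloor p^{-1}\log\delta\rfloor+1$ forms independently. The probability that they all vanish at one of the chosen points is at most $\delta e^{-pm}<1$. So there are $m$ forms whose common zero locus contains no component of $Y$, and cutting with them lowers the dimension of $Y$. Starting from $G$, we reach the empty set in at most $D+1$ steps.
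\end{proof}

From now on $d\ge10$ is even and $g=8d$. Let $\Lambda$ be the orthogonal sum of $d$ copies of the root lattice $E_8$, which we call its \textit{blocks}. Roots are the vectors of norm $(x,x)=2$, and each lies in a single block.

\begin{lem}\label{roots}
There is a set $\mathcal{S}$ of at most $64d^5(160/19)^d$ linearly independent $d$-tuples of roots of $\Lambda$ such that every nonzero decomposable $d$-form on $\Lambda\otimes\C$ is nonzero on some member of $\mathcal{S}$.
\end{lem}

\begin{proof}
The roots of $E_8$ in a proper subspace of $E_8\otimes\C$ form a simply laced root system of rank at most $7$, so there are at most $126$ of them. Thus a uniformly random one of the $240$ roots avoids any given proper subspace with probability at least $19/40$.

We draw a random $d$-tuple as follows. First choose, uniformly, integers $0\le d_1,\dots,d_d\le8$ with sum $d$; there are at most $\binom{2d-1}{d}\le4^d$ possibilities. Then choose $d_k$ roots from the $k$-th block for each $k$, uniformly and independently.

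A nonzero decomposable form $\alpha$ is the pullback of the determinant under a surjection $a:\Lambda\otimes\C\to\C^d$. Let $U_k$ be the span of the images of the first $k$ blocks. With probability at least $4^{-d}$, we have $d_k=\dim U_k-\dim U_{k-1}$ for all $k$. Assume this, and draw the roots in order. Suppose that the roots drawn so far have independent images, and that the next one comes from the $k$-th block. These images span a proper subspace of $U_k$ containing $U_{k-1}$, so the preimage of their span in the complexified $k$-th block is a proper subspace. The next root avoids it with probability at least $19/40$. It follows that $\alpha$ is nonzero on our tuple with probability at least
\[
p=4^{-d}(19/40)^d=(19/160)^d.
\]

Now apply Lemma \ref{hitting} to the Grassmannian of decomposable $d$-forms in its Pl\"ucker embedding. Its dimension is $D=7d^2$. Its degree is the number of standard tableaux on a $d\times7d$ rectangle, which is at most $d^D$. Hence
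\[
(D+1)(p^{-1}\log\delta+1)\le8d^2\cdot8d^3p^{-1}.
\]
Linearly dependent tuples give the zero linear form and may be discarded.
\end{proof}

The lattice $\Lambda$ is decomposable, so we replace it by a neighbor in the sense of Kneser \cite{Kne}. Fix a root $r$ of $E_8$, let $v=(r,\dots,r)\in\Lambda$, and set
\[
\Lambda_0=\{x\in\Lambda:(x,v)\in2\Z\},\qquad\Lambda'=\Lambda_0+\Z\cdot\tfrac v2.
\]

\begin{lem}\label{neighbor}
The lattice $\Lambda'$ is integral and unimodular, and it is not an orthogonal sum of two nonzero sublattices.
\end{lem}

\begin{proof}
The norm of $v/2$ is the integer $d/2$, so $\Lambda'$ is integral. It is unimodular because $\Lambda_0$ has index $2$ in both $\Lambda$ and $\Lambda'$. A vector of $\Lambda'\setminus\Lambda_0$ has a nonzero component in $\frac12E_8$ in every block, so its norm is at least $d/2\ge5$. Hence all vectors of $\Lambda'$ of norm at most $4$ lie in $\Lambda_0$, and have even norm.

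Call a root of $\Lambda$ \textit{odd} if it does not lie in $\Lambda_0$. The odd roots of a block span that block over $\Q$. Indeed, their span $U$ is nonzero, and it is stable under reflection in every root of the block: this is clear for odd roots, and the other reflections preserve oddness. Since the Weyl group of $E_8$ acts irreducibly, $U$ is the whole block.

Let $\mathcal{X}\subseteq\Lambda_0$ be the set of vectors $x+y$, where $x$ and $y$ are odd roots in different blocks. Since $(x+y)+(x-y)=2x$, the set $\mathcal{X}$ spans $\Lambda\otimes\Q$. Suppose that $\Lambda'=\Lambda_1\perp\Lambda_2$. If a vector $x+y\in\mathcal{X}$ had nonzero components in both summands, these would be roots of $\Lambda$ lying in $\Lambda_0$. They would have to be $x$ and $y$, which is impossible. So each vector of $\mathcal{X}$ lies in one summand.

Given $x+y$ and $x'+y'$ in $\mathcal{X}$, choose odd roots $z$ and $z'$ in two further blocks. In the sequence
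\[
x+y,\quad x+z,\quad z+z',\quad x'+z',\quad x'+y'
\]
consecutive terms are not orthogonal. Hence all of $\mathcal{X}$ lies in the same summand, and the other summand is zero.
\end{proof}

\textit{Proof of Theorem \ref{counter}}: Let $E$ be an elliptic curve without complex multiplication, and let $A=E\otimes_\Z\Lambda'$. The form on $\Lambda'$ defines a principal polarization $\Theta$ on $A$. The abelian subvarieties of $A$ are the $B_P=E\otimes P$, for $P\subseteq\Lambda'$ a primitive sublattice. So $(A,\Theta)$ is indecomposable by Lemma \ref{neighbor}. The polarization induced on $B_P$ is given by the Gram matrix of $P$, whence
\begin{equation}\label{gram}
\chi(\mathcal{O}_{B_P}(\Theta))=\det P.
\end{equation}

For each tuple in the set $\mathcal{S}$ of Lemma \ref{roots}, let $P$ be the intersection of its rational span with $\Lambda'$, and let $\mathcal{P}$ be the set of lattices so obtained. The lattice generated by a tuple has determinant at most $2^d$, by Hadamard's inequality. Its intersection with $\Lambda_0$ has index at most $2$ in it and is contained in $P$. Therefore $\det P\le2^{d+2}$ for all $P\in\mathcal{P}$. Define
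\[
\F=\bigoplus_{P\in\mathcal{P}}\mathcal{O}_{B_P}.
\]
The cohomology of $\mathcal{O}_{B_P}\otimes\alpha$ vanishes unless $\alpha$ is trivial on $B_P$, a condition of codimension $d$, and it always vanishes above degree $d$. So $\F$ is a GV sheaf. If we identify $A$ with its dual by $\Theta$, the support of $\widehat\F$ is the union of the $B_{P^\perp}$ (cf.\ \cite[Example 2.23]{Ch}). Thus $\F$ is extremal of dimension $d$. Both supports are connected, since all their components contain the origin.

The holomorphic forms on $A$ are the alternating forms on $\Lambda\otimes\C$, so $\Supp\F$ is geometrically nondegenerate by Lemma \ref{roots}. A decomposable $(g-d)$-form with kernel $W$ is nonzero on $P^\perp$ if and only if a decomposable $d$-form with kernel $W^\perp$ is nonzero on $P$. Hence $\Supp\widehat\F$ is geometrically nondegenerate as well.

Finally, (\ref{gram}) and Lemma \ref{roots} give
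\[
\chi(\F(\Theta))\le256\,d^5\Bigl(\frac{320}{19}\Bigr)^d.
\]
On the other hand, $\binom{8d}{d}7^{7d}$ is the largest term in the binomial expansion of $(1+7)^{8d}$, so
\[
\binom{8d}{d}\ge\frac1{8d+1}\Bigl(\frac{8^8}{7^7}\Bigr)^d.
\]
Since $320/19<16.85$ and $\frac56\cdot8^8/7^7>16.97$, we have $\chi(\F(\Theta))\le(5/6)^d\binom gd$ for all sufficiently large $d$. \hfill\qedsymbol

\end{document}
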